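\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Op}{\mathrm{Op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Sharp limits to transport by concatenated maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the kicked rotor with kick strength $K$ and freely chosen kick phases. We prove that no sequence of phases, periodic or not, gives a mean acceleration $a$ to more than a fraction $9K^2a^{-3/2}$ of phase space. For small $K$ and all $a\le K/2$, explicit periodic sequences have stable islands which attain the resulting limit up to a constant factor. For any $K$ and resonant values of $\hbar$, we also prove that a wave packet anchored to an island keeps the island's acceleration for all times, with an error that vanishes as $\hbar\to0$. The quantum rotor therefore obeys the same sharp law.
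\end{abstract}

\section{Motivation}
\label{moti}

The standard map is the usual testing ground for Hamiltonian chaos \cite{LL}, and its quantization is routinely realized with cold atoms, see \cite{rev} for a recent review. Among its most useful features are accelerator modes, i.e.\ stable islands whose momentum grows linearly in time.

Such modes can be created by shifting the potential between kicks \cite{gong}. Schell, Sadgrove, Nakagawa and Wimberger \cite{source} found numerically that the phases $\{0,\pi/2,0,-\pi/2\}$ produce transporting islands above $K\approx1.7$, and that wave packets follow these islands over the simulated times, see \cite{SSNW} for the experiment. They left open the extension to larger alphabets of phases, suggesting that these might give larger islands. Sequences of period three have since been used to obtain larger, unidirectional islands \cite{white} and ratchet currents \cite{hainaut}. Kicking in a gravity field \cite{FGR} is equivalent to using phases quadratic in time, and Guarneri, Rebuzzini and Fishman estimated the corresponding islands by perturbation theory \cite{GRF}. All these works treat particular sequences. To our knowledge, the optimum over all sequences has not been determined.

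A second question is whether quantum transport survives tunneling out of an island. Schanz {\it et al.}\ argued, with numerical support, that it does if the quantum system is exactly periodic \cite{ketz}. The closest theorems are due to Asch and Knauf \cite{AK1,AK2}, for Schr\"odinger operators with periodic potentials. In the mixed case they recover the classical distribution of velocities up to an error of the order of the volume not filled by KAM tori. This gives no information on an island in a large chaotic sea.

Here we address both questions. Section \ref{class} shows that, for weak kicks, the largest fraction of phase space which can be given an acceleration $a$ is of order $\min\{1,K^2a^{-3/2}\}$. It also proves the existence of the islands seen in \cite{source}. Section \ref{exp} proves that quantum acceleration is permanent at resonance, without assumptions on the motion inside or outside the island's boundary. Section \ref{sum} summarizes the results and their limits.

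\section{The classical kicked rotor with arbitrary phase jumps}
\label{class}

\subsection{The general model}

One kick with phase $\phi_t$, followed by free rotation, is described by the map $M_{\phi_t}$:
\begin{equation}
p_{t+1}=p_t+K\sin(\theta_t+\phi_t),\qquad \theta_{t+1}=\theta_t+p_{t+1}.
\label{map}
\end{equation}
It acts on the cylinder. It also acts on the {\it cell}, obtained by taking both variables modulo $2\pi$, and preserves its normalized area $m$. The momentum gain $\Delta_n=p_n-p_0$ is a function on the cell.

A sequence of period $q$ defines the concatenated map $M=M_{\phi_{q-1}}\circ\dots\circ M_{\phi_0}$. For $w\in\bbZ$, let $F$ be $M$ followed by the shift $p\to p-2\pi w$. By an {\it island} with jump $w$ we mean an $F$-invariant open disc $D$, bounded by an analytic curve on which $F$ is analytically conjugate to a Diophantine rotation. On $D$ we have $\Delta_n/n\to a_D=2\pi w/q$ uniformly, and we call $a_D$ the acceleration of the island. A finite family of islands is called {\it disjoint} if it projects into the cell without any overlap.

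\subsection{A bound for all sequences}

\begin{theorem}
\label{upper}
For all $K,a>0$ and every sequence of phases,
\begin{equation}
\limsup_{n\to\infty}\,m\{|\Delta_n|\ge an\}\le 9K^2a^{-3/2}.
\end{equation}
\end{theorem}

The proof compares the motion with free rotation. Such a comparison typically holds for about $K^{-2/3}$ kicks, a time familiar from the quasilinear theory of particles in random waves \cite{BE}. Designed phases can make it fail much earlier on exceptional orbits. We control these orbits by an induction over time scales.

\begin{proof}
{\it Step 1.} Define
\[
S_n=K\sum_{t=0}^{n-1}e^{i(\theta_0+tp_0+\phi_t)},\qquad s_n=|S_n|.
\]
The functions $e^{itp_0}$ are orthonormal, so $\int s_n^2\,dm=K^2n$ whatever the phases. We have $\theta_t=\theta_0+tp_0+\xi_t$ with $\xi_t=\Delta_1+\dots+\Delta_t$. Summation by parts gives
\[
\Delta_n=\mathrm{Im}\Big[S_ne^{i\xi_{n-1}}-\sum_{t=1}^{n-1}S_t\big(e^{i\xi_t}-e^{i\xi_{t-1}}\big)\Big].
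\]
Hence $|\Delta_n|\le s_n+R_n$ with $R_n=\sum_{t=1}^{n-1}s_t|\Delta_t|$. It follows that $R_{n+1}\le(1+s_n)R_n+s_n^2$, and so $R_T\le(\sum_{t<T}s_t^2)\exp(\sum_{t<T}s_t)$. Put $v=Ts_T$ and $u=(T\sum_{t<T}s_t^2)^{1/2}$. Since $\sum_{t<T}s_t\le u$, we obtain
\begin{equation}
T|\Delta_T|\le v+u^2e^u,\qquad \int(v^2+2u^2)\,dm\le2K^2T^3.
\label{gron}
\end{equation}

{\it Step 2.} Write $x_+=\max\{x,0\}$. We claim that for every $T\ge1$
\begin{equation}
e_T:=\sup_{(\phi_t)}\int\Big(|\Delta_T|-\frac1{4T}\Big)_+dm\le\frac92K^2T^2.
\label{excess}
\end{equation}
For $T=1$ this follows from $(x-\frac14)_+\le x^2$. For $T\ge2$ let $T_1=\lfloor T/2\rfloor$ and $T_2=T-T_1$. Then $T_1T_2\ge\frac29T^2$, which implies
\[
b:=\frac1{4T_1}+\frac1{4T_2}\le\frac9{8T},\qquad T_1^2+T_2^2\le\frac59T^2 .
\]
Consequently
\[
\Big(|\Delta_T|-\frac1{4T}\Big)_+\le(|\Delta_T|-b)_++\frac1T\min\Big\{\Big(T|\Delta_T|-\frac14\Big)_+,\frac78\Big\}.
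\]
Split $\Delta_T$ into the gains over the first $T_1$ and the last $T_2$ kicks. By area preservation, the first term on the right has integral at most $e_{T_1}+e_{T_2}$. By Eq.~(\ref{gron}), the minimum is at most
\[
(v-\tfrac14)_++\min\{u^2e^u,\tfrac78\}\le v^2+2u^2 .
\]
Here we used $e^u\le2$ for $u\le\ln2$, and $2u^2>7/8$ otherwise. Thus $e_T\le e_{T_1}+e_{T_2}+2K^2T^2$. Since $\frac59\cdot\frac92+2=\frac92$, Eq.~(\ref{excess}) follows by induction.

{\it Step 3.} Cut $n$ kicks into blocks of length $T$ and a remainder, which changes $p$ by at most $KT$. For $x=T\sqrt a>1/2$, Eq.~(\ref{excess}) and Markov's inequality give
\begin{equation}
\limsup_{n\to\infty}m\{|\Delta_n|\ge an\}\le\frac{\frac92K^2T}{a-1/(4T^2)}=\frac92\,\frac{x^3}{x^2-1/4}\,K^2a^{-3/2}.
\label{markov}
\end{equation}
If $a\le1$, we can choose $T$ with $0.6\le x\le1.6$, and on this interval $x^3\le2(x^2-1/4)$. If $a>1$, the set in question is empty unless $K\ge a$, and then the asserted bound exceeds one.
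\end{proof}

\subsection{Sequences which attain the bound}

For $N\ge1$ and $q$ a positive multiple of $2N$, consider
\begin{equation}
\phi_t=\zeta_t-\frac{\pi t^2}{q},\qquad \zeta_t=\frac{\pi t(t+N)}{N}.
\label{word}
\end{equation}
Modulo $2\pi$, $\zeta_t$ has period $N$ and $\phi_t$ has period $q$. The alphabet consists of multiples of $\pi/q$. The term $\zeta_t$ is a Chu sequence \cite{chu}, which divides the kicks equally among $N$ resonances. The second term accelerates all of them together.

Up to a change of frame, this is the map studied in \cite{FGR,GRF}. The Gauss sums, the tilted pendulum and the scaling of the area used below all appear in \cite{GRF}. There they are derived at first order, under a condition with an extra factor $\ln N$, and the KAM scenario is assumed. To match Theorem \ref{upper} we need a proof which is uniform in $N$.

For $0\le\alpha<1$, let $\Sigma(\alpha)$ be the area enclosed by the separatrix around one well of $h_\alpha=y^2/2+\cos x+\alpha x$. It is continuous and positive, with $\Sigma(0)=16$.

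\begin{theorem}
\label{lower}
For every $\eta\in(0,1)$ there is $\mu_0\in(0,1)$, independent of $K,N,q$, with the following property. If
\[
\mu:=K^{1/2}N^{3/4}\le\mu_0,\qquad \alpha:=\frac{2\pi\sqrt N}{qK}\le\frac34,
\]
then the sequence (\ref{word}) has $N$ disjoint islands of acceleration $2\pi/q$. Together they cover at least the fraction $(1-\eta)\mu\Sigma(\alpha)/4\pi^2$ of the cell.
\end{theorem}

\begin{proof}
Fix $j\in\{0,\dots,N-1\}$. Since $\zeta_{t+d}-\zeta_t=\zeta_d+2\pi td/N$, expanding the squared modulus shows that
\[
\sum_{t=0}^{N-1}e^{i(\zeta_t+2\pi jt/N)}=\sqrt N e^{i\gamma_j}
\]
with real $\gamma_j$. Put $\vartheta_t=\zeta_t+2\pi jt/N-\gamma_j$ and $B_n=N^{-1/2}\sum_{t<n}e^{i\vartheta_t}$, so that $B_N=1$. Van der Corput's estimate \cite{titch} bounds a sum of $n$ consecutive terms $e^{2\pi if(t)}$ with $f''=1/N$ by $C(nN^{-1/2}+N^{1/2})$. Hence $|B_n|$ is bounded by an absolute constant for $n\le N$.

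The substitution
\begin{equation}
\theta_t=x_t+\frac{\pi t^2}q+\frac{2\pi jt}N-\gamma_j,\qquad
p_t=\frac\mu Ny_t+\frac{\pi(2t-1)}q+\frac{2\pi j}N
\label{frame}
\end{equation}
turns Eq.~(\ref{map}) exactly into
\[
y_{t+1}=y_t+\frac\mu{\sqrt N}\sin(x_t+\vartheta_t)-\frac{\mu\alpha}N,\qquad x_{t+1}=x_t+\frac\mu Ny_{t+1}.
\]
This system has period $N$. Let $F_j$ be its area-preserving $N$-step map. Setting $t=q$ in Eq.~(\ref{frame}) shows that $F_j^{q/N}$ represents $F$ with $w=1$.

Take $(x_0,y_0)$ in a fixed bounded subset of $\mathbb C^2$, and suppose that $|y_t-y_0|\le1$ for $t<n\le N$. Then each increment of $x_t$ is $O(\mu/N)$, and summation by parts yields
\[
N^{-1/2}\sum_{t<n}e^{i(x_t+\vartheta_t)}=B_ne^{ix_0}+O(\mu).
\]
The same holds with $-i$ and $\bar B_n$ in place of $i$ and $B_n$. Thus $y_n-y_0=O(\mu)$, which justifies the supposition by induction when $\mu$ is small. At $n=N$ we find
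\[
x_N=x_0+\mu y_0+O(\mu^2),\qquad y_N=y_0+\mu(\sin x_0-\alpha)+O(\mu^2),
\]
with constants independent of $N$, $j$ and $\alpha$. So $F_j$ differs by $O(\mu^2)$ from the time-$\mu$ flow of $h_\alpha$.

Fix $\alpha_0\in[0,3/4]$. The frequency $\omega$ of the closed orbits of $h_{\alpha_0}$ is analytic in the energy and tends to zero at the separatrix. Hence there is an annulus of closed orbits, each enclosing an area above $(1-\eta/2)\Sigma(\alpha_0)$, on which $\omega$ and the angle variable $\varphi$ are analytic coordinates. On a fixed complex neighborhood of it, $F_j$ reads
\[
\varphi'=\varphi+\mu\omega+f,\qquad\omega'=\omega+g,\qquad |f|+|g|\le C\mu(\mu+|\alpha-\alpha_0|).
\]
By area preservation, every simple closed curve around the annulus meets its image. For analytic maps with this property, Moser's small twist theorem \cite[\S\S32--33]{SM} provides $\delta_0>0$, independent of $\mu\in(0,1]$, such that $|f|+|g|<\delta_0\mu$ implies the existence of an analytic invariant curve around the annulus carrying a Diophantine rotation. It applies for small $\mu$ and $\alpha$ near $\alpha_0$. Compactness of $[0,3/4]$ gives a single $\mu_0$.

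The curve bounds an island whose area in the variables $(\theta,p)$ is at least $(1-\eta)\Sigma(\alpha)\mu/N$. It has width less than $2\pi$ in $x$ and lies in $|y|\le2$. Since $2\mu<\pi$, the $N$ islands are disjoint.
\end{proof}

Let $A(K,a)$ be the supremum, over all periodic sequences and alphabets, of the fraction of the cell covered by disjoint islands with acceleration larger than $a$.

\begin{corollary}
\label{law}
There are $c,K_0>0$ such that for $K\le K_0$ and $0<a\le K/2$
\begin{equation}
c\,\min\{1,K^2a^{-3/2}\}\le A(K,a)\le 9\,\min\{1,K^2a^{-3/2}\}.
\label{main}
\end{equation}
\end{corollary}

\begin{proof}
The upper bound follows from Theorem \ref{upper}. For the lower bound take $\eta=1/2$ and $K_0=\mu_0^2$. Let $N\ge1$ be the integer part of $\min\{(K/2a)^2,(\mu_0^2/K)^{2/3}\}$, and let $q$ be the largest multiple of $2N$ strictly below $2\pi/a$. Then $\mu\le\mu_0$ and $2Na\le K\sqrt N\le\mu^2<1$. This gives $a<2\pi/q<1.2\,a$ and $\alpha<0.6$. Theorem \ref{lower} applies, with $\mu\ge2^{-3/4}\min\{K^2(2a)^{-3/2},\mu_0\}$.
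\end{proof}

For weak kicks, this answers the question of \cite{source} in terms of the total island area. At accelerations of order $K$, no sequence transports more than a fraction of order $\sqrt K$. Longer sequences do transport a fixed fraction of the cell, however small $K$ is, and the best acceleration for this task is of order $K^{4/3}$. Aperiodic sequences can gain at most a constant factor.

\subsection{Case study}
\label{ex}

To apply the next section to the phases $\{0,\pi/2,0,-\pi/2\}$ of \cite{source}, we show that they produce islands in our sense. With $\theta_t=x_t+\pi t^2/4+3\pi t/2$, Eq.~(\ref{map}) becomes
\[
x_{t+1}-2x_t+x_{t-1}=K\sin(x_t+\vartheta_t)-\pi/2,
\]
where now $\vartheta_t=0$ for even $t$ and $\vartheta_t=\pi/4$ for odd $t$. Set $x_t=s-d$ for even $t$ and $x_t=s+d-\pi/4$ for odd $t$. This is a solution if $K\sin s\cos d=\pi/2$ and $K\cos s\sin d=\pi/2-4d$. We thus have a fixed point of $F$, with $w=1$, whenever
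\[
K^2=\frac{\pi^2}{4\cos^2d}+\frac{(4d-\pi/2)^2}{\sin^2d}.
\]
The linearized two-kick map has trace
\[
[2+K\cos(s-d)][2+K\cos(s+d)]-2=b_1^2-b_2^2-2,
\]
with $b_1=2-(4d-\pi/2)\cot d$ and $b_2=(\pi/2)\tan d$. On $[\pi/8,\pi/4]$, both $K$ and $b_2$ increase, while $b_1$ decreases from $2$ and crosses $b_2$ at $d_*\approx0.552$. For $\pi/8<d<d_*$ the fixed point is therefore elliptic, with an analytic and nonconstant rotation number. The endpoints correspond to $K\approx1.70$ and $K\approx2.21$, in agreement with the onset and the bifurcation reported in \cite{source}.

For almost every $K$ in this interval the rotation number is Diophantine. If some Birkhoff coefficient is nonzero, the twist theorem gives an island \cite[\S34]{SM}. If all of them vanish, the map is analytically conjugate to the rotation near the fixed point \cite{russ}, and we again have an island.

\section{Quantum evolution and experimental implications}
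\label{exp}

\subsection{Permanent acceleration}

With $\hat p=-i\hbar\partial_\theta$, the quantized maps are
\[
\hat U_\phi=e^{-i\hat p^2/2\hbar}e^{-iK\cos(\hat\theta+\phi)/\hbar},\qquad \hat U=\hat U_{\phi_{q-1}}\cdots\hat U_{\phi_0}.
\]
For atoms kicked with strength $k$ and period $\tau=2\pi\ell+\epsilon$, this is the exact evolution with $\hbar=\epsilon$ and $K=k\epsilon$, provided the quasi-momentum $\beta$ satisfies $\pi\ell+\tau\beta\in2\pi\bbZ$ \cite{source,FGR}. We take the resonant values $\hbar=2\pi/L$ with $L$ even. Then $\hat U$ commutes with $Z=e^{iL\hat\theta}$, which shifts the momentum by one cell.

Let $P_r$ project onto the $L$ momentum states with $2\pi r\le p<2\pi(r+1)$. For operators commuting with $Z$, define the trace per state $\tr B=L^{-1}\Tr(P_0BP_0)$. The asymptotic acceleration is
\[
\hat a=\lim_{n\to\infty}\frac{\hat U^{-n}\hat p\,\hat U^n-\hat p}{nq}.
\]
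We show below that the limit exists in norm. Clearly $\|\hat a\|\le K$. Let $Q_a$ be the spectral projector onto $|\hat a|\ge a$, so that $\tr Q_a$ is the fraction of Bloch states accelerated at least at the rate $a$. Finally, a function $g(\theta,p)=\int g_s(\theta)e^{isp}ds$ has the Weyl quantization
\begin{equation}
\Op(g)=\int e^{is\hat p/2}g_s(\hat\theta)e^{is\hat p/2}\,ds .
\label{weyl}
\end{equation}
For $g$ periodic in $p$ the integrals are sums.

\begin{theorem}
\label{quantum}
Fix any $K>0$ and any periodic sequence, and let $\hbar=2\pi/L\to0$ with $L$ even.

(i) If $D$ is an island and $g$ is smooth with compact support in $D$, then
\[
\|(\hat a-a_D)\Op(g)\|\le C\hbar^{1/5}.
\]

(ii) If disjoint islands with accelerations larger than $a>0$ cover a fraction $A\ge0$ of the cell, then
\[
A\le\liminf\tr Q_a\le\limsup\tr Q_a\le9K^2a^{-3/2}.
\]
\end{theorem}

Here and below, $C$ denotes constants independent of $\hbar$. Note that time tends to infinity {\it before} $\hbar$ tends to zero. Call normalized states $\psi$ of finite energy anchored to $D$ if $\|\Op(g)\psi-\psi\|\to0$ for some $g$ as in (i). Coherent states centered anywhere in $D$ are examples. By (i), their energy after $t=nq$ kicks satisfies
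\begin{equation}
\lim_{\hbar\to0}\ \lim_{t\to\infty}\frac{\langle\hat p^2/2\rangle_t}{t^2}=\lim_{\hbar\to0}\frac{\|\hat a\psi\|^2}2=\frac{a_D^2}2 .
\end{equation}
For the islands of section \ref{ex} the limit is $\pi^2/8$. The quadratic growth observed in \cite{source} thus continues forever at these values of $\hbar$. Part (ii) carries the law (\ref{main}) over to the quantum rotor.

The proof compares two time scales. A state moving relative to the island must leave it within roughly $\hbar^{-1}$ periods. On the other hand, crossing the island's boundary takes at least roughly $\hbar^{-2}$ periods. Such a state can therefore have almost no weight in the island.

\subsection{Moving states leave quickly}

The co-moving evolution is $W=Z^{-w}\hat U$. Write a state as a sequence of vectors $\psi_r\in\mathbb C^L$, one per cell. The Bloch transform $\sum_r\psi_re^{-ir\kappa}$ turns $W$ into unitary $L\times L$ matrices $W(\kappa)$, and the cell index $\hat r$ into $i\partial_\kappa$.

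Adding $iy$ to $\kappa$ amounts to conjugating $W$ by $e^{y\hat r}$. Since $0\le\hat p/2\pi-\hat r<1$, we may conjugate by $e^{y\hat p/2\pi}$ instead, at the cost of a factor $e^{|y|}$ in norm. This leaves free rotation unchanged, multiplies $Z^{-w}$ by $e^{-wy}$, and replaces $\theta$ by $\theta-iy/L$ in each kick. Each kick then has norm at most $\exp[KL\sinh(|y|/L)/2\pi]$. Hence $W(\kappa)$ is entire, and
\begin{equation}
\|W(\kappa)\|\le C\quad\mbox{for }|\kappa|\le4\pi,\mbox{ uniformly in }L.
\label{entire}
\end{equation}

For real $\kappa$, the eigenvalues $e^{-iE_j(\kappa)}$ and orthonormal eigenvectors $|j,\kappa\rangle$ can be chosen analytic \cite{kato}. At fixed $L$ it follows that
\[
iW(\kappa)^{-n}\partial_\kappa W(\kappa)^n=n\sum_jE_j'(\kappa)|j,\kappa\rangle\langle j,\kappa|+O(1),
\]
uniformly on $[0,2\pi]$. The left side represents $W^{-n}\hat rW^n-\hat r$. So $\hat a$ exists and takes the value $2\pi(w+E_j'(\kappa))/q$ on $|j,\kappa\rangle$. For $\eta>0$, let $\Pi$ project onto the Bloch states with $|E_j'(\kappa)|>\eta$.

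\begin{lemma}
\label{escape}
If $\sum_r\|XP_r\|\le\Lambda$ and $\|W^{-1}XW-X\|\le\delta$, then
\[
\|X\Pi\|\le C\big(\delta\Lambda^2\hbar^{-11/10}/\eta\big)^{1/3}+C\Lambda\hbar\,\eta^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal N(E)$ count the pairs $(j,\kappa)$ with $0\le\kappa<2\pi$ and $E_j(\kappa)=E$ modulo $2\pi$. It is at most the number of zeros, with multiplicity, of $\det(W(\kappa)-e^{-iE})$ in $|\kappa|\le2\pi$. Jensen's formula and Eq.~(\ref{entire}) give
\[
\mathcal N(E)\ln2\le CL-\sum_{j=1}^L\ln\big|e^{-iE_j(0)}-e^{-iE}\big|.
\]
All powers of the logarithm are integrable, so Minkowski's inequality yields $\int_0^{2\pi}\mathcal N^{31}dE\le CL^{31}$. Put $R=L^{11/10}$, and split $\Pi=\Pi_1+\Pi_2$ according to whether $\mathcal N(E_j(\kappa))\le R$ or not. Changing variables from $\kappa$ to $E$, we get
\[
\|P_r\Pi_2\|^2\le\Tr(P_r\Pi_2P_r)\le\frac1\eta\int_{\mathcal N>R}\mathcal N\,\frac{dE}{2\pi}\le\frac{CL^{31}}{\eta R^{30}}=\frac C{\eta L^2}.
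\]
Thus $\|X\Pi_2\|\le C\Lambda\hbar\eta^{-1/2}$.

For $\Pi_1$ we use a smoothing argument of Kato's type \cite{kato2}. Let $\psi=\Pi_1\psi$ be normalized, with Bloch amplitudes $\psi_j(\kappa)$. The same change of variables gives
\[
P_rW^n\psi=\int_0^{2\pi}\frac{dE}{2\pi}\,e^{-inE}\sum_{(j,\kappa):\,E_j(\kappa)=E}\frac{e^{ir\kappa}\psi_j(\kappa)}{|E_j'(\kappa)|}\,|j,\kappa\rangle .
\]
By Cauchy--Schwarz, the squared norm of the sum is at most $(R/\eta)\sum|\psi_j|^2/|E_j'|$. Parseval's identity then gives $\sum_n\|P_rW^n\psi\|^2\le R/\eta$ for every $r$. By Minkowski's inequality,
\[
\sum_n\|XW^n\psi\|^2\le\Lambda^2R/\eta .
\]
But $\|XW^n\psi\|\ge\|X\psi\|-n\delta$ for $n\ge0$, so the left side is at least $\|X\psi\|^3/(3\delta)$. Hence $\|X\Pi_1\|^3\le3\delta\Lambda^2R/\eta$.
\end{proof}

\subsection{Islands leak slowly}

We need some standard semiclassical estimates with explicit dependence on the symbols. Let $\|g\|_l$ denote the $C^l$ norm.

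\begin{lemma}
\label{calc}
For symbols supported in a fixed bounded set,
\begin{align}
\|\Op(g)\|&\le C\|g\|_2,\label{w1}\\
\|\Op(f)\Op(g)-\Op(fg)\|&\le C\hbar\|f\|_3\|g\|_3,\label{w2}\\
\|\hat U_\phi^{-1}\Op(g)\hat U_\phi-\Op(g\circ M_\phi)\|&\le C\hbar^2\|g\|_5,\label{w3}\\
\|\Op(g)P_r\|&\le C\|g\|_3(1+|r|)^{-2}.\label{w4}
\end{align}
The first three bounds also hold for symbols which are $2\pi$-periodic in $p$.
\end{lemma}

\begin{proof}
Integration by parts gives $|g_s|\le C\|g\|_l(1+|s|)^{-l}$, which proves (\ref{w1}). In the product of two integrals (\ref{weyl}), moving the exponentials outward replaces $f_s(\theta)g_{s'}(\theta)$ by $f_s(\theta-\hbar s'/2)g_{s'}(\theta+\hbar s/2)$. The mean value theorem gives (\ref{w2}).

The matrix element $\langle n'|\Op(g)|n\rangle$ is the Fourier coefficient of index $n'-n$ of $g(\cdot,\hbar(n+n')/2)$. Hence free rotation transforms the symbol exactly into $g(\theta+p,p)$. A kick multiplies $g_s$ by
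\[
\exp\Big[\frac{2iK}\hbar\sin\frac{\hbar s}2\,\sin(\theta+\phi)\Big]=e^{isK\sin(\theta+\phi)}+O(\hbar^2|s|^3),
\]
which proves (\ref{w3}). Finally, the matrix elements are bounded by $C\|g\|_3(1+|n-n'|)^{-3}$. For $n$ in cell $r$ with $|r|$ large, they vanish unless $|n-n'|\ge|r|$. Schur's test gives (\ref{w4}).
\end{proof}

We now build an almost conserved cutoff to the island. The use of regions bounded by KAM tori goes back to Shnirelman \cite{laz}, and its application to asymptotic velocities was suggested in \cite{AK2}.

\begin{proof}[Proof of Theorem \ref{quantum}(i)]
Choose smooth coordinates $(\varphi,I)$ near $\partial D$ such that $I=0$ on $\partial D$, $I>0$ inside, $F(\varphi,0)=(\varphi+\omega,0)$, and the Jacobian has modulus one on $\partial D$. Area preservation gives $I\circ F-I=O(I^2)$. We improve this by Birkhoff's procedure. Suppose that $I\circ F-I=b(\varphi)I^l+O(I^{l+1})$ with $l\ge2$, and let $\bar b$ be the mean of $b$. Since $\omega$ is Diophantine, the equation $h(\varphi+\omega)-h(\varphi)=b(\varphi)-\bar b$ has a smooth solution. Replacing $I$ by $I-h(\varphi)I^l$ replaces $b$ by $\bar b$. If $\bar b\neq0$, a level curve close to $\partial D$ would be mapped strictly inside or strictly outside itself, contradicting area preservation. So we can achieve $I\circ F-I=O(I^l)$ for any fixed $l$.

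Let $\rho$ be real and smooth, with $\rho(x)=0$ for $x\le0$ and $\rho(x)=1$ for $x\ge1$. Set $\chi=\rho(I/\sigma)$ near $\partial D$, extended by one inside $D$ and by zero outside. The difference $\chi\circ F-\chi$ is supported where $0\le I\le2\sigma$. It is $O(\sigma^{l-1})$, and each derivative costs a factor $\sigma^{-1}$. Choosing $\sigma=\hbar^{1/110}$ and $l=223$, we get $\|\chi\circ F-\chi\|_2\le C\sigma^{l-3}=C\hbar^2$.

Conjugation by $Z$ shifts symbols exactly. By Lemma \ref{calc}, the self-adjoint operator $X=\Op(\chi)$ therefore satisfies the assumptions of Lemma \ref{escape} with $\delta=C\hbar^2\sigma^{-5}$ and $\Lambda=C\sigma^{-3}$. Then $\delta\Lambda^2=C\hbar^{19/10}$, and the choice $\eta=\hbar^{1/5}$ gives
\[
\|\Pi X\|=\|X\Pi\|\le C\hbar^{1/5}.
\]
For small $\hbar$ we have $\chi g=g$. Hence $\Op(g)=X\Op(g)+O(\hbar\sigma^{-3})$ by (\ref{w2}), and $\|\Pi\Op(g)\|\le C\hbar^{1/5}$. The claim follows, since $\hat a$ is bounded by $K$ and $\|(\hat a-a_D)(1-\Pi)\|\le2\pi\eta/q$.
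\end{proof}

\begin{proof}[Proof of Theorem \ref{quantum}(ii)]
For a smooth real function $f$ on the cell, $\tr\Op(f)$ is a Riemann sum for $\int f\,dm$. By (\ref{w2}) and polynomial approximation,
\begin{equation}
\tr\Phi(B)\to\int\Phi(f)\,dm
\label{szego}
\end{equation}
for continuous $\Phi$, whenever $B$ is self-adjoint, commutes with $Z$, and $\|B-\Op(f)\|\to0$.

The upper bound uses convexity, in the spirit of \cite{AK1}. Take $\Phi(x)=(|x|-1/(4T^2))_+$ and $B=(\hat U^{-T}\hat p\,\hat U^T-\hat p)/(qT)$. The operator $B$ is the average of $qT$ evolved forces $K\sin(\hat\theta+\phi_t)$. By (\ref{w3}), Eq.~(\ref{szego}) applies with $f=\Delta_{qT}/(qT)$. Moreover, $\hat a$ is the limit of the averages over $n$ of $\hat U^{-nT}B\hat U^{nT}$, and $\tr\Phi(\cdot)$ is convex and invariant under these conjugations. With Eq.~(\ref{excess}) we obtain
\[
\limsup\tr\Phi(\hat a)\le\int\Phi(f)\,dm\le\frac92K^2T .
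\]
Markov's inequality now gives the bound exactly as in Eq.~(\ref{markov}).

For the lower bound, let $0\le g\le1$ be smooth with compact support in the islands. Let $G$ be the quantization of its periodization in $p$, so that
\[
GP_0=\sum_rZ^r\Op(g)P_{-r}Z^{-r}.
\]
Part (i) gives $\|(1-Q_a)\Op(g)\|\to0$. Since $Q_a$ commutes with $Z$, Eq.~(\ref{w4}) and dominated convergence imply $\|(1-Q_a)GP_0\|\to0$. Hence $\tr(Q_aG)\to\int g\,dm$. On the other hand, $[\tr(Q_aG)]^2\le\tr Q_a\,\tr G^2$, and $\tr G^2\to\int g^2dm\le\int g\,dm$. So $\liminf\tr Q_a\ge\int g\,dm$, which can be made arbitrarily close to $A$.
\end{proof}

\section{Summary}
\label{sum}

For weak kicks, the fraction of phase space which phase jumps can accelerate at a rate $a\le K/2$ is of order $\min\{1,K^2a^{-3/2}\}$. The upper bound holds for every sequence and alphabet, and quadratic sequences attain it with stable islands. At resonant values of $\hbar$, and for any kick strength, wave packets keep the acceleration of their island for all times, up to an error which vanishes semiclassically. This includes the modes of \cite{source} for almost every $K$ in the interval found in section \ref{ex}.

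The exponents in Eq.~(\ref{main}) are sharp, but the constants are not. In particular, Theorem \ref{upper} improves on the trivial limit $a\le K$ only for $K<1/81$. The best constants, the optimal area for strong kicks, and the possibility of covering almost the whole cell remain open. Theorem \ref{quantum} relies on exact periodicity in momentum, without which transport is expected to be transient \cite{ketz}.

\end{document}
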